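\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\sa}{{\sf a}}
\newcommand{\eps}{\epsilon}
\newcommand{\he}{\tfrac{\eta}{2}}
\newcommand{\half}{\tfrac12}
\begin{document}

\begin{center}
{\LARGE\sffamily Coordinate Bethe ansatz for open XXX, XXZ\\[1ex]
and XYZ chains with unconstrained boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a closed formula, as a finite sum of plane waves, for the components of the eigenvectors of the open XYZ chain with two independent generic boundary fields. The formula is a generalized coordinate Bethe ansatz with at least as many rapidities as sites. Its limits solve the XXZ and XXX chains without any constraint between the boundaries. For generic XYZ and XXX parameters, we prove that these eigenvectors form a basis.
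\end{abstract}

\section{Introduction}

Bethe's solution of the Heisenberg chain \cite{bethe} provides more than a spectrum: each component of an eigenvector is a finite sum of plane waves. The method carries over to open chains with diagonal boundaries \cite{Gau,ABBBQ}. Integrability survives when the boundaries flip spins \cite{cher,skl}, but the number of reversed spins is no longer conserved. The generalized coordinate Bethe ansatz (gCBA) of \cite{simon,CRS} handles this by superposing several numbers of pseudo-excitations. Cramp\'e and Ragoucy \cite{CR} applied it to the XXX chain with one triangular and one diagonal boundary matrix. They left the case of general matrices open, and the question of removing all constraints was raised again in \cite{Rag}.

Other methods have since gone further. Two upper triangular matrices were treated by algebraic Bethe ansatz in \cite{BCR}. For general boundaries, the spectrum is described by inhomogeneous $T$-$Q$ relations \cite{CYSW1,Nep,CYSW2,KMN} (see also appendix B of \cite{D22} for the XYZ case). In the XXX and XXZ cases, the eigenvectors are known as products of modified creation operators \cite{BC,Zh,ABGP}. In the XYZ case, the algebraic Bethe ansatz of \cite{FHSY} needs a constraint between the two boundaries. Separation of variables \cite{FN,NT} does not, but its basis is constructed for inhomogeneous chains.

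Much less is known about the wave functions themselves. The coordinate constructions for the XXZ chain \cite{CRS,CRS2,ZKP1} all assume a constraint. For the XYZ chain, the explicit vectors of \cite{ZKP2} assume a constraint and involve at most one Bethe root, and the generic case is mentioned as open in \cite{ZKP3}. The closest unconstrained result we know of is \cite{LYZ}, which gives Pfaffian eigenvectors for the totally asymmetric exclusion process, a degenerate limit of the XXZ chain.

In this article we remove the constraint, and we do so for the fully anisotropic chain. We consider
\begin{equation}
H=B_1^++\sum_{\ell=1}^{L-1}h_{\ell,\ell+1}+B_L^-\,,
\label{eq:H}
\end{equation}
where $h$ is the XYZ interaction and $B^\pm$ are two independent $2\times2$ matrices. We obtain the following results.
\begin{itemize}
\item A gCBA with $n\geq L$ rapidities gives eigenvectors of \eqref{eq:H}, with all components explicit (theorem \ref{th:xyz}). The XXZ chain follows as a limit.
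\item For the XXX chain, the wave function of \cite{CR} needs no modification. When $n\geq L$ it also solves the model with general boundaries, and only the Bethe equations change (theorem \ref{th:xxx}).
\item For generic XYZ or XXX parameters, the ansatz with $n=L+1$ produces a basis of eigenvectors (theorem \ref{th:comp}).
\end{itemize}

The model is set up in section \ref{sec:model}, and the ansatz and the results are stated in section \ref{sec:gCBA}. The three theorems are proved in sections \ref{sec:proof}, \ref{sec:lim} and \ref{sec:comp}.

\section{XYZ model with boundaries\label{sec:model}}

The Hamiltonian acts on $(\CC^2)^{\otimes L}$, and indices show the sites on which an operator acts. Let $\theta_k(x|\tau)$ be the Jacobi functions for the lattice $\Gamma=\ZZ+\tau\ZZ$. We write
\[
[x]=\frac{\theta_1(x|\tau)}{\theta_1'(0|\tau)}\,,\qquad [x\pm y]=[x+y][x-y]\,,\qquad \rho(x)=\frac{[x]'}{[x]}\,,
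\]
so that $[x+1]=-[x]$ and $[x+\tau]=-e^{-i\pi(2x+\tau)}[x]$. We use Baxter's vectors \cite{Bax} and a normalized determinant:
\begin{equation}
\phi(s)=\begin{pmatrix}\theta_3(s|2\tau)\\ \theta_2(s|2\tau)\end{pmatrix},\quad
\omega(\cdot,\cdot)=\frac{\det(\cdot,\cdot)}{\theta_1'(0|\tau)^2}\,,\quad
\omega(\phi(s),\phi(s'))=\Big[\frac{s+s'}2\Big]\Big[\frac{s-s'}2\Big].
\label{eq:om}
\end{equation}
They obey
\begin{equation}
\phi(-s)=\phi(s)\,,\qquad\phi(s+1)=\sigma^z\phi(s)\,,\qquad\phi(s+\tau)=e^{-i\pi(s+\tau/2)}\sigma^x\phi(s)\,.
\label{eq:per}
\end{equation}

\subsubsection*{Bulk interaction}
The eight-vertex matrix $\check R$ is characterized by
\begin{equation}
\check R(\xi_1-\xi_2)\ \phi(s+\xi_1)\otimes\phi(s+\eta+\xi_2)=\phi(s+\xi_2)\otimes\phi(s+\eta+\xi_1)\qquad\text{for all }s\,.
\label{eq:R}
\end{equation}
Indeed, for $\xi_1-\xi_2-\eta\notin\Gamma$, the four components of the vector on the left are a basis of a space of theta functions of order four for $2\Gamma$. This space contains the components on the right. One has $\check R(0)=\II$, and by \eqref{eq:per} $\check R$ commutes with each $\sigma^k\otimes\sigma^k$.

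We set $h=-\eta\check R'(0)$. Its eigenvalues $-\eta\,\theta_k'(\he)/\theta_k(\he)$, $k=1,\dots,4$, are read off from \eqref{eq:om}--\eqref{eq:R}. This gives the usual form
\begin{equation}
h=\frac{\eta}{2[\eta]}\left(\frac{\theta_4(\eta)}{\theta_4(0)}\,\sigma^x\otimes\sigma^x+\frac{\theta_3(\eta)}{\theta_3(0)}\,\sigma^y\otimes\sigma^y+\frac{\theta_2(\eta)}{\theta_2(0)}\,\sigma^z\otimes\sigma^z-[\eta]'\,\II\right).
\label{eq:h}
\end{equation}
When $\eta\to0$, it tends to $P-\II$, with $P$ the permutation.

\subsubsection*{Boundary matrices}
To three parameters $\alpha_1,\alpha_2,\alpha_3$ we attach
\begin{align*}
a=a_1&=\alpha_1+\alpha_2+\alpha_3\,,& N_1(x)&=[x+\alpha_1][x+\alpha_2][x+\alpha_3]\,,\\
a_2&=\alpha_1-\alpha_2-\alpha_3\,,& N_2(x)&=[x+\alpha_1]\,,
\end{align*}
and $\rho_i=N_i'(0)/N_i(0)$. We assume $N_1(0)[\alpha_2+\alpha_3]\neq0$, so that $\phi(a_1)$ and $\phi(a_2)$ are independent. The matrix $B^+$ is defined by
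\begin{equation}
\omega\big(\phi(a_i),B^+\,\cdot\,\big)=\eta\ \omega\big(\phi'(a_i)-\rho_i\,\phi(a_i),\,\cdot\,\big)\,,\qquad i=1,2\,.
\label{eq:B}
\end{equation}
The matrix $B^-$ is defined in the same way from $\beta_1,\beta_2,\beta_3$. The corresponding quantities are called $b=b_1$, $b_2$, $\bar N_i$ and $\bar\rho_i$. \emph{No relation between the $\alpha$'s and the $\beta$'s is assumed.}

Up to a multiple of $\II$, a generic matrix $M$ has this form. To see it, choose for $a_1,a_2$ two zeros of the order four theta function $\omega(\phi(s),M\phi(s)+\eta\phi'(s))$. Then $M$ obeys \eqref{eq:B} with some numbers $m_i$ in place of $\rho_i$, and adding a scalar to $M$ shifts $m_1$ and $m_2$ equally. The two zeros fix $\alpha_1$ and $\alpha_2+\alpha_3$. The remaining equation $\rho(\alpha_2)+\rho(\alpha_3)=m_1-m_2$ can be solved, because its left side is then a non-constant elliptic function of $\alpha_2$.

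\subsubsection*{Reference state and pseudo-excitations}
Fix two numbers $\lambda,\kappa$. To a set $x$ of sites, the positions of the pseudo-excitations, we associate heights: $\lambda_L=\lambda$, and $\lambda_{i-1}=\lambda_i+\eta$ if $i\in x$, $\lambda_{i-1}=\lambda_i-\eta$ if $i\notin x$. We put
\begin{equation}
|x\rangle=\bigotimes_{i=1}^L\phi(\lambda_i\pm\kappa)\,,\qquad\text{with the minus sign for }i\in x\,.
\label{eq:basis}
\end{equation}
Since $\omega(\phi(\lambda_i+\kappa),\phi(\lambda_i-\kappa))=[\lambda_i][\kappa]$, these product vectors form a basis when these brackets are non-zero. The reference state $|\emptyset\rangle$ is in general not an eigenvector.

\section{Generalized coordinate Bethe ansatz\label{sec:gCBA}}

Let $U=\{u_1,\dots,u_n\}$ be a set of rapidities, with $n\geq L$. Throughout, $\eps$ stands for $u-\he$. We choose
\begin{equation}
\kappa=\half\big(a-b+(L-1-2n)\eta\big)\,,\qquad \lambda_{\ell,m}=a-\kappa+(\ell-1-2m)\eta\,,
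\end{equation}
and we use the basis \eqref{eq:basis} with $\lambda=\lambda_{L,n}=b+\kappa$.

As in \cite{CR}, $BC_n$ is the group of signed permutations, with $u_{-j}=-u_j$, and $G_m$ is a set of representatives of $BC_n/BC_m$. The ansatz is
\begin{equation}
\Psi_L(U)=\sum_{m=n-L}^n\ \sum_{1\leq x_{m+1}<\dots<x_n\leq L}\ \sum_{g\in G_m}A_g^{(m)}\prod_{j=m+1}^n\chi_j(u_{g(j)},x_j)\ |x_{m+1},\dots,x_n\rangle\,,
\label{eq:ansatz}
\end{equation}
where the plane waves are
\begin{equation}
\chi_j(u,x)=\frac{[\eps-\lambda_{x,j}]}{[\lambda_{x,j}][\lambda_{x,j}+\eta][\eps]}\left(\frac{[u+\he]}{[u-\he]}\right)^{x-1}.
\end{equation}
We write $\Psi_\ell(V)$ for the same sum on $\ell$ sites with a subset $V\subset U$ of rapidities. In it $\kappa$ is unchanged, the last height is $\lambda_{\ell,|V|}$, and $m$ starts from $\max(0,|V|-\ell)$.

\subsubsection*{Scattering, reflection and transmission coefficients}
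The amplitudes are products:
\begin{gather}
A_g^{(m)}=W_m\prod_{j=m+1}^n\Big(r(u_{g(j)})\prod_{k<j}f(u_{g(j)},u_{g(k)})\Big)\,,\label{eq:A}\\
f(u,u')=\frac{[u-\eta\pm u']}{[u\pm u']}\,,\qquad
r(u)=-\frac{[\eta][\eps-\kappa]N_1(\eps)}{[2u]}\,,\\
W_m=\prod_{k=1}^m\frac{[a-\kappa-k\eta]\,N_1(-\kappa-k\eta)}{[\lambda_{1,k}][\lambda_{1,k}+\eta]}\,.\label{eq:W}
\end{gather}
They do not depend on the representative $g$, since $f$ is even in $u'$. The function $f$ governs the scattering and $r$ the reflection on the left boundary. The factor $W_m$ accounts for the $m$ pseudo-excitations transmitted through that boundary.

\subsubsection*{Energy and Bethe equations}
Let $Q(u)=\prod_j[u\pm u_j]$, $Q_j=\prod_{k\neq j}[u_j\pm u_k]$, $U_j=U\setminus\{u_j\}$ and $u_0=\kappa-\he$. Choose $n-L$ auxiliary numbers $v_k$ (there are none if $n=L$), and define
\begin{gather}
\sa(u)=\frac{[\eps-\kappa]}{[\eps+\kappa]}\,\frac{[u+\he]^{2L}}{[2u][2u-\eta]}\prod_{i=1}^3[\eps+\alpha_i][\eps-\beta_i]\,,\qquad
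D(u)=\prod_{k=1}^{n-L}\frac{[u\pm v_k]}{[u_0\pm v_k]}\,,\\
\cE(u)=\sa(u)Q(u-\eta)+\sa(-u)Q(u+\eta)+\frac{N_1(-\kappa)\bar N_1(\kappa)\,Q(\kappa+\he)}{[\kappa]^{2L}}\ \frac{D(u)\,[u\pm\he]^{2L}}{[u\pm u_0]}\,,\label{eq:cE}\\
E=\eta\sum_{j=1}^n\Big(\rho(u_j-\he)-\rho(u_j+\he)\Big)-\eta\,\rho(\kappa)-\eta\,\bar\rho_1\,.\label{eq:E}
\end{gather}
The data are called \emph{regular} when no denominator vanishes in \eqref{eq:h}, in \eqref{eq:ansatz}--\eqref{eq:E}, or in \eqref{eq:off} below.

\begin{theorem}\label{th:xyz}
For all $n\geq L$ and all regular data,
\begin{equation}
(H-E)\,\Psi_L(U)=-\frac{\eta\,[\kappa]}{[\lambda+\eta]\,\bar N_1(0)}\sum_{j=1}^n\frac{\cE(u_j)}{[u_j\pm\he]^{L+1}\,Q_j}\ \Psi_{L-1}(U_j)\otimes\phi(b)\,.
\label{eq:off}
\end{equation}
Hence $H\Psi_L(U)=E\,\Psi_L(U)$ whenever the Bethe equations $\cE(u_j)=0$, $1\leq j\leq n$, hold.
\end{theorem}

The component of $\Psi_L(U)$ on $|\emptyset\rangle$ is $W_n$, which does not depend on the rapidities. Therefore, if $W_n\neq0$, every regular solution gives a non-zero vector.

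The condition $\bar N_1(\kappa)=0$ is a constraint of the type used in \cite{FHSY,NT,ZKP2}. It removes the last term of \eqref{eq:cE}, and the proof then applies to $n<L$ as well.

\subsubsection*{XXZ model}
Let $\tau\to i\infty$ with $\alpha_1-\frac\tau2$ and $\beta_1+\frac\tau2$ fixed. Then $h$ becomes the XXZ interaction of anisotropy $\cos\pi\eta$, and $B^\pm$ remain two independent generic matrices. Theorem \ref{th:xyz} holds for this model after the replacements, for $x$ independent of $\tau$,
\begin{equation}
[x]\to\frac{\sin\pi x}{\pi}\,,\qquad[x\pm\tfrac\tau2]\to\pm e^{\mp i\pi x}\,,\qquad\phi(x\pm\tfrac\tau2)\to\begin{pmatrix}1\\ e^{\mp i\pi x}\end{pmatrix}.
\label{eq:xxz}
\end{equation}

\subsubsection*{XXX model}
Now $h=P-\II$. Take for $\uparrow$ an eigenvector of $B^+$ and for $\downarrow$ an independent eigenvector of $B^-$. Up to additive constants,
\begin{equation}
B^+=\begin{pmatrix}0&\mu\\0&p\end{pmatrix},\qquad B^-=\begin{pmatrix}0&0\\ \nu&q\end{pmatrix}.
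\label{eq:Bxxx}
\end{equation}
Every pair of matrices can be put in this form, except two Jordan blocks sharing their eigenvector. The case solved in \cite{CR} is $\nu=0$.

Here $|x\rangle$ has spins down on $x$ and up elsewhere, and $\eps=u-\half$. We set $w=u^2-\frac14$, $w_j=u_j^2-\frac14$, $Q(u)=\prod_j(u^2-u_j^2)$ and $Q_j=\prod_{k\neq j}(w_j-w_k)$. Let $\Phi_L(U)$ be the sum \eqref{eq:ansatz}, \eqref{eq:A} with
\begin{equation}
\chi_j(u,x)=\Big(\frac{u+\half}{u-\half}\Big)^x,\quad f(u,u')=\frac{(u-1)^2-u'^2}{u^2-u'^2}\,,\quad r(u)=\frac{1-p\eps}{u(2u+1)}\,,\quad W_m=\mu^m.
\label{eq:xxxdata}
\end{equation}
With $e^{ik}=(u+\half)/(u-\half)$, this is exactly the vector $\Phi_n$ of \cite{CR}. Finally, let
\begin{gather}
\sa_0(u)=\frac{(1-p\eps)(1-q\eps)(u+\half)^{2L}}{2u(2u-1)}\,,\\
\cE_0(u)=\sa_0(u)Q(u-1)+\sa_0(-u)Q(u+1)+\mu\nu\,w^{2L}\prod_{k=1}^{n-L}(u^2-v_k^2)\,.
\end{gather}

\begin{theorem}\label{th:xxx}
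Let $n\geq L$, and let the rapidities be regular, i.e.\ $u_j\neq0,\pm\half$ and $u_j\neq\pm u_k$ for $j\neq k$. For all $p,q,\mu,\nu$,
\begin{equation}
\Big(H-\sum_{j=1}^n\frac1{w_j}\Big)\Phi_L(U)=\sum_{j=1}^n\frac{\cE_0(u_j)}{w_j^{L+1}\,Q_j}\ \Phi_{L-1}(U_j)\ \otimes\downarrow.
\label{eq:offxxx}
\end{equation}
If $\mu\neq0$ and $\cE_0(u_j)=0$ for all $j$, then $\Phi_L(U)$ is a non-zero eigenvector of $H$.
\end{theorem}

If $\mu=0\neq\nu$, one first reverses the chain and flips the spins. For $n=L$, the equations $\cE_0(u_j)=0$ are the inhomogeneous Bethe equations of \cite{CYSW1,Nep}. What is new in theorem \ref{th:xxx} is the wave function.

\subsubsection*{Completeness of the ansatz}
\begin{theorem}\label{th:comp}
Let $n=L+1$. In each of the following cases, the Bethe equations have $2^L$ regular solutions whose vectors form a basis of $(\CC^2)^{\otimes L}$:
\begin{itemize}
\item the XXX model, for $(p,q,\mu,\nu,v_1)$ outside a proper algebraic subset of $\CC^5$;
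\item the XYZ model at any fixed $\tau$, for $(\eta,\alpha_i,\beta_i,v_1)$ outside a proper analytic subset of $\CC^8$.
\end{itemize}
\end{theorem}

\section{Proof of the off-shell relation \eqref{eq:off}\label{sec:proof}}

Both sides of \eqref{eq:off} are meromorphic, so we may take all parameters generic. We deform the ansatz by auxiliary variables and use exchange relations, in the spirit of \cite{DZ}. The bulk weights that appear are of the type studied in \cite{FTV}.

We often use Liouville's theorem in the following form. An entire function with the multipliers of $[x+c]/[x]$ vanishes if $c\notin\Gamma$, and one with the multipliers of $[x+c]$ is proportional to $[x+c]$.

\subsubsection*{Recursion on the length}
Introduce $\xi_1,\xi_2,\dots$, and replace $\kappa$ by $t_i=\kappa+\xi_i$ on site $i$ of \eqref{eq:basis}. For $V\subset U$ and $\pm u\in V$, let $V_u$ be $V$ without this element, and let $Q_V(u)=\prod_{u'\in V}[u\pm u']$. We put
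\begin{equation}
c(u,V)=r(u)\prod_{u'\in V_u}f(u,u')=\frac{[\eps-\kappa]N_1(\eps)}{[2\eps]}\,\frac{Q_V(u-\eta)}{Q_V'(u)}\,.
\label{eq:c}
\end{equation}
Define $\Psi_0(V)=W_{|V|}$ and, with $\lambda=\lambda_{\ell,|V|}$,
\begin{multline}
\Psi_\ell(V)=\Psi_{\ell-1}(V)\otimes\phi(\lambda+t_\ell)\\
+\sum_{u\in\pm V}\frac{c(u,V)\,[\eps-\xi_\ell-\lambda]}{[\lambda][\lambda+\eta][\eps-\xi_\ell]}\prod_{i<\ell}\frac{[\eps-\xi_i+\eta]}{[\eps-\xi_i]}\ \Psi_{\ell-1}(V_u)\otimes\phi(\lambda-t_\ell)\,.
\label{eq:rec}
\end{multline}
When all $\xi_i$ vanish, iterating \eqref{eq:rec} gives back \eqref{eq:ansatz}.

A meromorphic function $F(\xi_1,\dots,\xi_\ell)$ with values in $(\CC^2)^{\otimes\ell}$ is called \emph{covariant} if it has the following two properties.
\begin{itemize}
\item[(E)] $\check R_{i,i+1}(\xi_i-\xi_{i+1})F=F|_{\xi_i\leftrightarrow\xi_{i+1}}$ for $1\leq i<\ell$.
\item[(R)] $\omega_1(\phi(a_i+\xi_1),F)/N_i(\xi_1)$ is even in $\xi_1$ for $i=1,2$, where $\omega_1$ acts on site 1.
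\end{itemize}
Covariance is preserved under multiplication by a function that is symmetric and even in each $\xi_i$.

\subsubsection*{Scattering and reflection}
\begin{lemma}\label{lem:cov}
The function $\prod_{i=1}^\ell Q_V(\xi_i+\he)\,\Psi_\ell(V)$ is covariant.
\end{lemma}

\begin{proof}
One has
\begin{equation}
Q_V(\xi+\he)\,\frac{[\eps-\xi+\eta]}{[\eps-\xi]}=-[\eps+\eta\pm\xi]\ Q_{V_u}(\xi+\he)\,,
\label{eq:even}
\end{equation}
and $[\eps+\eta\pm\xi]$ is even in $\xi$. By induction on \eqref{eq:rec}, it is therefore enough to prove (E) on the last two sites, and (R) for $\ell=1$.

\emph{Action of $\check R$.} Label the last two sites $1,2$. Put $\xi=\xi_1-\xi_2$, and let a tilde denote the exchange of $\xi_1$ and $\xi_2$. The two-site vectors with zero or two pseudo-excitations are of the form \eqref{eq:R}, because $\phi$ is even. The other two are
\[
|1\rangle=\phi(\lambda-\eta-t_1)\otimes\phi(\lambda+t_2)\,,\qquad|2\rangle=\phi(\lambda+\eta+t_1)\otimes\phi(\lambda-t_2)\,.
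\]
They obey Baxter's vertex-face relations \cite{Bax}:
\begin{gather}
\check R(\xi)|2\rangle=X(\lambda)\widetilde{|2\rangle}+Y(\lambda)\widetilde{|1\rangle}\,,\qquad
\check R(\xi)|1\rangle=X(-\lambda)\widetilde{|1\rangle}+Y(-\lambda)\widetilde{|2\rangle}\,,\label{eq:face}\\
X(\lambda)=\frac{[\eta][\lambda+\xi]}{[\lambda][\eta-\xi]}\,,\qquad Y(\lambda)=-\frac{[\xi][\lambda+\eta]}{[\lambda][\eta-\xi]}\,.\nonumber
\end{gather}
To check the first relation in our conventions, consider the difference of its two sides as a function of $\lambda$. It is quasi-periodic under $\Gamma$ by \eqref{eq:per}, has no pole at $\lambda=0$, and vanishes at $\lambda=-\eta$ by \eqref{eq:R}. Its quotient by $[\lambda+\eta]$ is entire, has period $2$, and is multiplied by $e^{2\pi i(\eta-\xi)}$ under $\lambda\to\lambda+2\tau$. Hence it vanishes. The second relation follows by $\lambda\to-\lambda$.

\emph{Property (E).} Apply \eqref{eq:rec} twice, and sort the terms by the rapidities placed on the last two sites. If there is none, (E) is \eqref{eq:R}.

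A single rapidity $u$ contributes a multiple of $\psi_1|1\rangle+\psi_2|2\rangle$, where
\[
\psi_1=\frac{[\eps-\xi_1-\lambda+\eta]}{[\lambda-\eta][\lambda][\eps-\xi_1]}\,,\qquad
\psi_2=\frac{[\eps-\xi_1+\eta][\eps-\xi_2-\lambda]}{[\lambda][\lambda+\eta][\eps-\xi_1][\eps-\xi_2]}\,.
\]
By \eqref{eq:face}, we need
\begin{equation}
\widetilde\psi_1=X(-\lambda)\psi_1+Y(\lambda)\psi_2\,,\qquad\widetilde\psi_2=Y(-\lambda)\psi_1+X(\lambda)\psi_2\,.
\label{eq:exch}
\end{equation}
All terms have the multipliers of $[\eps-\lambda]/[\eps]$, so it suffices to compare the residues at $\eps=\xi_1$ and $\eps=\xi_2$. Three of the four comparisons are immediate. The last one (second equation, $\eps=\xi_1$) is Riemann's identity
\[
[\xi]^2[\lambda\pm\eta]+[\eta]^2[\xi\pm\lambda]+[\lambda]^2[\eta\pm\xi]=0\,.
\]

For two rapidities $u,u'$, the product $c(u,V)c(u',V_u)$ equals $[u-u'-\eta]/[u-u']$ times a symmetric function of $u,u'$. We must therefore show that
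\[
Z=\frac{[\eps'-\xi_1-\lambda-\eta][\eps-\xi_1+\eta][\eps-\xi_2-\lambda][\eps-\eps'-\eta]}{[\eps'-\xi_1][\eps-\xi_1][\eps-\xi_2][\eps-\eps']}+(\eps\leftrightarrow\eps')
\]
satisfies $\widetilde Z=Z$. As a function of $\eps'$, it has the multipliers of $[\eps'-\lambda]/[\eps']$ and no pole at $\eps'=\eps$. Its residue at $\eps'=\xi_2$ is
\[
\frac{[\lambda][\eta-\xi]}{[\xi]}\ \frac{[\eps-\xi_1-\lambda-\eta][\eps-\xi_2+\eta]}{[\eps-\xi_1][\eps-\xi_2]}\,.
\]
Its residue at $\eps'=\xi_1$ is the tilde of this expression, by the identity
\[
[\eta][\xi-\lambda][y+\xi][y-\lambda-\eta]-[\xi][\lambda+\eta][y-\eta][y+\xi-\lambda]=-[\lambda][\xi+\eta][y][y+\xi-\lambda-\eta]
\]
at $y=\eps-\xi_1$. This identity relates theta functions of order two in $y$, and is checked at $y=0$ and $y=\eta$. Thus $Z-\widetilde Z$ is entire, and it vanishes.

\emph{Property (R).} Let $\ell=1$, $m=|V|$, $\lambda=\lambda_{1,m}$, and now write $\xi=\xi_1$. For $m=0$ one has $\Psi_1=\phi(a+\xi)$, and (R) follows from \eqref{eq:om}. For $m\geq1$, set
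\[
d_i=\half(a_i-\lambda+\kappa)\,,\qquad M_i(\xi)=[\xi-\kappa][\xi+d_i]\,N_1(\xi)/N_i(\xi)\,,
\]
so that $d_1=\kappa+m\eta$ and $d_2=d_1-\alpha_2-\alpha_3$. We claim that
\begin{equation}
\omega(\phi(a_i+\xi),\Psi_1(V))=\frac{W_{m-1}[a_i-d_i]}{[\lambda+\eta]}\ \frac{N_i(\xi)}{[2\xi]}\left(M_i(\xi)\frac{Q_V(\xi-\he)}{Q_V(\xi+\he)}-M_i(-\xi)\right),
\label{eq:one}
\end{equation}
which implies (R). By \eqref{eq:om} and \eqref{eq:rec}, the left side is
\[
W_m[d_i-\kappa][\xi+\lambda+d_i]+\frac{W_{m-1}[a_i-d_i][\xi+d_i]}{[\lambda][\lambda+\eta]}\sum_{u\in\pm V}c(u,V)\frac{[\eps-\xi-\lambda]}{[\eps-\xi]}\,.
\]
Both sides of \eqref{eq:one} have the multipliers of $[\xi+\lambda+d_i]$. The function $M_i(\xi)Q_V(\xi-\he)-M_i(-\xi)Q_V(\xi+\he)$ is odd and has the multipliers of an even power of $[\xi]$. It therefore vanishes at the half-periods, and the right side has no pole at $2\xi\in\Gamma$. The residues at $\xi=\eps$ agree by \eqref{eq:c}. The difference of the two sides is thus a multiple of $[\xi+\lambda+d_i]$. At $\xi=-d_i$, for both values of $i$, their equality reads
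\[
W_m[\lambda][\lambda+\eta]=W_{m-1}[a-\kappa-m\eta]\,N_1(-\kappa-m\eta)\,.
\]
This is \eqref{eq:W}.
\end{proof}

\subsubsection*{A covariant function is fixed by one component}
On $\ell$ sites, with $\lambda_i=\lambda-(\ell-i)\eta$, introduce the covector
\[
\langle\lambda|=\bigotimes_{i=1}^\ell\frac{\omega(\,\cdot\,,\phi(\lambda_i-t_i))}{[\lambda_i]}\,.
\]
In the basis with last height $\lambda$, it gives $\prod_i[t_i]$ on $|\emptyset\rangle$. It annihilates every other vector, through the rightmost pseudo-excitation. By \eqref{eq:R} and \eqref{eq:face}, $\langle\lambda|F\rangle$ is a symmetric function when $F$ satisfies (E).

\begin{lemma}\label{lem:uni}
If $F$ is covariant and $\langle\lambda_{\ell,m}|F\rangle=0$ for some $m$, then $F=0$.
\end{lemma}

\begin{proof}
Expand $F$ in the basis with last height $\lambda_{\ell,m}$. Suppose that all components with fewer than $k$ pseudo-excitations vanish, which is true for $k=1$. Fix $k-1$ pseudo-excitations on the sites $2,\dots,\ell$. The corresponding vector on site 1 is then $\psi\,\phi(\lambda_1-t_1)$ for some function $\psi$.

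Put $d_i=\half(a_i-\lambda_1+\kappa)$. By (R), both functions $\psi\,[a_i-d_i][\xi_1+d_i]/N_i(\xi_1)$ are even in $\xi_1$. If $\psi\neq0$, their ratio shows that
\[
\frac{[\xi_1+d_1]}{[\xi_1+d_2][\xi_1+\alpha_2][\xi_1+\alpha_3]}
\]
is even, which is false for generic parameters. So the components with $k$ pseudo-excitations vanish when the leftmost one is on site 1.

By (E), neighbouring components of $F$ obey \eqref{eq:exch}, where $\psi_1=0$ implies $\psi_2=0$. The leftmost pseudo-excitation can thus be moved to the right one step at a time, and all components with $k$ pseudo-excitations vanish.
\end{proof}

\subsubsection*{Relation between $n$ and $n-1$ rapidities}
From now on $\lambda=\lambda_{L,n}$. At $\xi_L=-\kappa$, the two vectors on the last site coincide. Hence $\Psi_L(U)=\Upsilon\otimes\phi(\lambda)$ at this point, with
\begin{equation}
\Upsilon=\Psi_{L-1}(U)+\sum_{u\in\pm U}\frac{c(u,U)\,[\eps+\kappa-\lambda]}{[\lambda][\lambda+\eta][\eps+\kappa]}\prod_{i<L}\frac{[\eps-\xi_i+\eta]}{[\eps-\xi_i]}\ \Psi_{L-1}(U_u)\,.
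\label{eq:Ups}
\end{equation}
The next lemma is the only place where $n\geq L$ is used. It plays the role that the reduction of a product of $L+1$ creation operators plays in \cite{BC,ABGP}.

\begin{lemma}\label{lem:key}
Let $G(u)=D(u)\prod_{i<L}[u\pm(\xi_i-\he)]$. Then
\begin{equation}
\prod_{i<L}[\kappa\pm\xi_i]\ \Upsilon=-\frac{N_1(-\kappa)\,Q(\kappa+\he)}{[\lambda+\eta]}\sum_{j=1}^n\frac{G(u_j)}{[u_j\pm u_0]\,Q_j}\ \Psi_{L-1}(U_j)\,.
\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Multiply both sides by $\prod_{i<L}Q(\xi_i+\he)$. The left side becomes covariant, by lemma \ref{lem:cov} and \eqref{eq:even}. So does the right side, because $[u_j\pm(\xi_i-\he)][u_j\pm(\xi_i+\he)]$ is even in $\xi_i$. Since $\lambda+\eta=\lambda_{L-1,n-1}$, lemma \ref{lem:uni} reduces the proof to comparing the pairings of the two sides with $\langle\lambda+\eta|$.

On the right, $\langle\lambda+\eta|\Psi_{L-1}(U_j)\rangle=W_{n-1}\prod_{i<L}[t_i]$ for every $j$. The function $[2u]G(u)/([u\pm u_0]Q(u))$ is elliptic, so its residues sum to zero:
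\[
\sum_{j=1}^n\frac{G(u_j)}{[u_j\pm u_0]\,Q_j}=-\frac{G(u_0)}{Q(u_0)}=-\frac1{Q(u_0)}\prod_{i<L}[t_i-\eta][\kappa-\xi_i]\,.
\]
It remains to prove that
\begin{equation}
\langle\lambda+\eta|\Upsilon\rangle=\frac{W_{n-1}\,N_1(-\kappa)}{[\lambda+\eta]}\,\frac{Q(\kappa+\he)}{Q(u_0)}\prod_{i<L}[t_i-\eta]\,.
\label{eq:pair}
\end{equation}
For $L=1$, this is \eqref{eq:one} at $i=1$, $\xi=-\kappa$. In general the same specialization gives, with $\lambda_i=\lambda_{i,n}$,
\[
\Psi_1(U)\big|_{t_1=0}=\Upsilon_0\,\phi(\lambda_1)\,,\qquad\Upsilon_0=\frac{W_{n-1}\,N_1(-\kappa)}{[\lambda_1+\eta]}\,\frac{Q(\kappa+\he)}{Q(u_0)}\,.
\]
We evaluate the symmetric function $\langle\lambda+2\eta|\Psi_L(U)\rangle$ in two ways. At $t_L=0$, it equals
\[
-\frac{[\eta][\lambda+\eta]}{[\lambda+2\eta]}\ \langle\lambda+\eta|\Upsilon\rangle\,.
\]
Now set $t_1=0$ instead. On site $i$, the covector annihilates $\phi(\lambda_i+2\eta-t_i)$. Consider a term with a pseudo-excitation on one of the sites $2,\dots,L$. To the left of its rightmost pseudo-excitation, the heights are $\lambda_i+2\eta$ up to and including the next one. The term is annihilated there or, if there is no other pseudo-excitation, on site 1. Only $\Psi_1(U)\otimes\bigotimes_{i\geq2}\phi(\lambda_i+t_i)$ survives, and it gives
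\[
\Upsilon_0\prod_{i=1}^L\frac{[\lambda_i+\eta][t_i-\eta]}{[\lambda_i+2\eta]}=-\frac{[\eta][\lambda_1+\eta]}{[\lambda+2\eta]}\ \Upsilon_0\prod_{i=2}^L[t_i-\eta]\,.
\]
Comparing the two evaluations proves \eqref{eq:pair}.
\end{proof}

\subsubsection*{Energy: first projection on the last site}
Let $F=\prod_iQ(\xi_i+\he)\,\Psi_L(U)$ and $\partial_i=\partial/\partial\xi_i$. Differentiating (E) and (R) at the origin, and using \eqref{eq:B}, we get
\[
h_{i,i+1}F=\eta(\partial_i-\partial_{i+1})F\,,\qquad B_1^+F=-\eta\,\partial_1F\,.
\]
The sum telescopes to $HF=(B_L^--\eta\,\partial_L)F$.

Set $\xi_1=\dots=\xi_{L-1}=0$, $\xi_L=\xi$ and $F_i(\xi)=\omega_L(\phi(b_i-\xi),F)$, where $\omega_L$ acts on site $L$. The definition of $B^-$ gives
\begin{equation}
\omega_L(\phi(b_i),HF)=-\eta\big(F_i'(0)+\bar\rho_i\,F_i(0)\big)\,.
\label{eq:proj}
\end{equation}
Since $b=\lambda-\kappa$, the sum in \eqref{eq:rec} does not contribute to $F_1$. So $F_1(\xi)$ is a constant vector times $[\kappa+\xi]\,Q(\xi+\he)$. With $E$ given by \eqref{eq:E}, we obtain $\omega_L(\phi(b),(H-E)F)=0$. In other words,
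\[
(H-E)\Psi_L(U)=\Xi\otimes\phi(b)\qquad\text{for some vector }\Xi\,.
\]

\subsubsection*{Bethe equations: second projection on the last site}
For $i=2$, relation \eqref{eq:proj} and $\omega(\phi(b_2),\phi(b))=-[\beta_1][\beta_2+\beta_3]$ give
\[
\Xi=\frac{\eta\,[\kappa][\beta_2][\beta_3]}{[\beta_1][\beta_2+\beta_3]}\ \frac{d}{d\xi}\,\frac{\omega_L(\phi(b_2-\xi),\Psi_L(U))}{[\kappa+\xi][\beta_2+\xi][\beta_3+\xi]}\bigg|_{\xi=0}\,.
\]
We insert \eqref{eq:rec}, together with
\begin{align*}
\omega(\phi(b_2-\xi),\phi(\lambda+\kappa+\xi))&=-[\beta_1+\kappa][\beta_2+\beta_3+\kappa+\xi]\,,\\
\omega(\phi(b_2-\xi),\phi(\lambda-\kappa-\xi))&=-[\beta_1-\xi][\beta_2+\beta_3]\,,
\end{align*}
and the classical formula
\[
\rho(x)+\rho(y)+\rho(z)-\rho(x+y+z)=\frac{[x+y][y+z][z+x]}{[x][y][z][x+y+z]}\,.
\]
Put $K=\bar N_1(\kappa)/([\kappa]\bar N_1(0))$. The result is
\begin{gather*}
\frac\Xi\eta=K\,\Psi_{L-1}(U)-\sum_{u\in\pm U}\frac{c(u,U)\,J(\eps)}{[\lambda][\lambda+\eta]}\,\frac{[\eps+\eta]^{L-1}}{[\eps]^{L-1}}\ \Psi_{L-1}(U_u)\,,\\
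J(\eps)=\frac{[\eps-\lambda]}{[\eps]}\big(\rho(\eps)-\rho(\eps-\lambda)-\rho(\kappa)-\bar\rho_1\big)\,.
\end{gather*}
We eliminate $\Psi_{L-1}(U)$ by \eqref{eq:Ups}, and use
\[
J(\eps)+K\,\frac{[\eps+\kappa-\lambda]}{[\eps+\kappa]}=\frac{[\lambda][\kappa]}{\bar N_1(0)}\ \frac{\prod_{i=1}^3[\eps-\beta_i]}{[\eps]^2[\eps+\kappa]}\,.
\]
This identity holds because both sides have the multipliers of $[\eps-\lambda]/[\eps]$ (recall that $\lambda=b+\kappa$) and the same polar parts at $\eps=0$ and $\eps=-\kappa$. With \eqref{eq:c} and $Q'(\pm u_j)=\pm[2u_j]\,Q_j$, we arrive at
\[
\frac\Xi\eta=K\,\Upsilon-\frac{[\kappa]}{[\lambda+\eta]\bar N_1(0)}\sum_{j=1}^n\frac{\sa(u_j)Q(u_j-\eta)+\sa(-u_j)Q(u_j+\eta)}{[u_j\pm\he]^{L+1}\,Q_j}\ \Psi_{L-1}(U_j)\,.
\]
If $\bar N_1(\kappa)=0$, the first term is absent for any $n$. In general, lemma \ref{lem:key} at $\xi_i=0$ turns it into the last term of \eqref{eq:cE}. This proves theorem \ref{th:xyz}. \qed

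\section{Proof of the XXZ and XXX limits\label{sec:lim}}

\subsubsection*{XXZ limit}
In this limit, $\kappa-\frac\tau2$ and the heights stay fixed. The first and third rules in \eqref{eq:xxz} are true limits. The second holds asymptotically up to the factor $C=\frac{i}{2\pi}e^{-i\pi\tau/2}$.

Each of $r(u)$, $W_m/W_{m-1}$ and the three terms of $\cE(u)$ carries the power $C^2$, while $E$, $B^\pm$ and $[\kappa]/\bar N_1(0)$ have finite limits. Both sides of \eqref{eq:off} therefore carry $C^{2n}$. We divide by this factor and pass to the limit.

The limiting matrices $B^\pm$ are generic, by the argument of section \ref{sec:model}. The theta function used there becomes a quadratic polynomial in $e^{-i\pi s}$, and $\rho(x)$ becomes $\pi\cot\pi x$.

\subsubsection*{XXX limit}
Fix $\tau$, $\alpha_1,\alpha_3,\beta_1,\beta_3$ and $p,q\neq0$. Replace $u_j,v_k$ by $\eta u_j,\eta v_k$, set $\alpha_2=-\eta/p$ and $\beta_2=\eta/q$, and let $\eta\to0$. Then $\kappa\to\half(a-b)$, and all heights tend to $\lambda=\half(a+b)$. The basis \eqref{eq:basis} becomes the spin basis, with $\uparrow\,=\phi(a)$ and $\downarrow\,=\phi(b)$.

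In \eqref{eq:B}, $\eta\rho_1\to-p$, $\eta\bar\rho_1\to q$, and the other terms on the right tend to zero. It follows that $B^+$ and $B^-+q$ tend to the matrices \eqref{eq:Bxxx}, with
\begin{equation}
\mu=-p\,\frac{[\alpha_1-\kappa][\alpha_3-\kappa]}{[\alpha_1][\alpha_3]}\,,\qquad\nu=q\,\frac{[\beta_1+\kappa][\beta_3+\kappa]}{[\beta_1][\beta_3]}\,.
\label{eq:munu}
\end{equation}
Put ${\cal N}=[\kappa][\alpha_1][\alpha_3]/(p[\lambda])$. The product $r\chi_j$ tends to $\cal N$ times its value in \eqref{eq:xxxdata}, the function $f$ tends to its value there, and $W_m\to({\cal N}\mu)^m$. Hence, locally uniformly in regular rapidities,
\begin{equation}
\Psi_\ell(V)\to{\cal N}^{|V|}\Phi_\ell(V)\,,\qquad E+q\to\sum_j\frac1{w_j}\,,\qquad
\frac{\cE(\eta u_j)}{\eta^{2L+2n}}\to-\frac{[\alpha_1][\alpha_3][\beta_1][\beta_3]}{pq}\ \cE_0(u_j)\,.
\label{eq:limxxx}
\end{equation}
Relation \eqref{eq:off} becomes ${\cal N}^n$ times \eqref{eq:offxxx}.

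At fixed $a$ and $b$, the quantities $\mu$ and $\nu$ are non-constant elliptic functions of $\alpha_1$ and $\beta_1$ respectively. So \eqref{eq:offxxx} holds for generic $p,q,\mu,\nu$. Since it is polynomial in them, it holds for all values. The component of $\Phi_L(U)$ on $|\emptyset\rangle$ is $\mu^n$, and theorem \ref{th:xxx} follows. \qed

\section{Proof of completeness\label{sec:comp}}

We first work in a limit of the XXX model where everything is explicit, and then deform. Take $n=L+1$, fix $p,q,\mu\neq0$ and a generic number $s$, and let $\delta\to0$ in
\[
u_j=\half+\delta e_j\,,\qquad v_1^2=\tfrac14-\delta s\,,\qquad\mu\nu=\half\,\delta^{-L-1}\,.
\]
The $e_j$ are distinct and non-zero, and all limits below are locally uniform in them.

\subsubsection*{Limit of the Bethe equations}
With $S(e)=\prod_j(e-e_j)$, one finds
\[
2e_j\,\delta^{-L}\,\cE_0(u_j)\ \longrightarrow\ S(-e_j)+e_j^{2L+1}(e_j+s)\,.
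\]
The limiting equations say that
\begin{equation}
\Lambda(e)S(e)=S(-e)+e^{2L+1}(e+s)
\label{eq:lim}
\end{equation}
for a monic polynomial $\Lambda$ of degree $L+1$ with $\Lambda(0)=1$. Then $\Lambda(e)\Lambda(-e)=1+O(e^{2L+1})$, that is,
\begin{equation}
\Lambda(e)\Lambda(-e)=1+(-1)^{L+1}e^{2L+2}\,.
\label{eq:fact}
\end{equation}
To solve \eqref{eq:fact}, one chooses a root in each of $L+1$ pairs of opposite roots, and the condition $\Lambda(0)=1$ fixes one sign. There are thus exactly $2^L$ polynomials $\Lambda$. A similar factorization problem labels the eigenvectors in \cite{LYZ}.

For each $\Lambda$, equation \eqref{eq:lim} has the solution
\[
(-1)^{L+1}S(e)=1+\Lambda(-e)+s\,\frac{\Lambda(-e)-1}{e}\,.
\]
It is unique, since the associated homogeneous equation has no non-zero solution for degree reasons. The polynomials $1+\Lambda(-e)$ and $(\Lambda(-e)-1)/e$ are coprime, and the first does not vanish at $0$. So $S$ has simple non-zero roots for generic $s$. We have found $2^L$ isolated solutions of the limiting system.

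\subsubsection*{Limit of the wave functions}
For a finite set $x$ of positive integers, let $|x|$ be the sum of its elements and $\#x$ their number. Let $\cP_x$ be the Schur $P$-function of the strict partition $x$ \cite[III.2 and III.8]{Mac}. One has $\cP_\emptyset=1$ and, if $k=\max x$ and $x'=x\setminus\{k\}$,
\begin{equation}
\cP_x(y_1,\dots,y_m)=\sum_{j=1}^m y_j^{\,k}\prod_{i\neq j}\frac{y_j+y_i}{y_j-y_i}\ \cP_{x'}(y_1,\dots,\widehat{y_j},\dots,y_m)\,.
\label{eq:schur}
\end{equation}
Let $\psi(x;V)$ be the component of $\Phi_\ell(V)$ on $|x\rangle$. It does not depend on $\ell\geq\max x$. We claim that
\begin{equation}
\delta^{|x|}\,\psi(x;V)\ \longrightarrow\ \mu^{|V|-\#x}\ \cP_x(y)\,,\qquad y_j=1/e_j\,,
\label{eq:wf}
\end{equation}
where $j$ runs over the rapidities in $V$.

The proof is by induction on $\#x$. Put $\ell=k-1$. By \eqref{eq:xxxdata},
\begin{equation}
\psi(x;V)=\sum_{u\in\pm V}\frac{p\eps-1}{2\eps^{2\ell+2}}\ \frac{Q_V(u-1)}{Q_V'(u)}\ w^\ell\,\psi(x';V_u)\,.
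\label{eq:recx}
\end{equation}
After multiplication by $\delta^{|x|}$, the terms $u=+u_j$ reproduce \eqref{eq:schur} in the limit. We must show that the terms $u=-u_j$ add up to a negligible quantity.

Let $\Pi$ be the Lagrange polynomial taking the value $w_j^\ell\,\psi(x';V_{u_j})$ at each $w_j$. Then $\deg\Pi\leq\ell$. This is clear if $|V|\leq\ell+1$. Otherwise, take the coefficient of $\nu$ in \eqref{eq:offxxx} for $\ell+1$ sites and the rapidities $V$. It shows that $\sum_j\pi(w_j)\Pi(w_j)/Q_j$ takes the same value for all monic polynomials $\pi$ of degree $|V|-\ell-1$. The sum therefore vanishes when $\deg\pi\leq|V|-\ell-2$, which means $\deg\Pi\leq\ell$.

By induction, $\Pi$ takes values $O(\delta^{\ell-|x'|})$ at the nodes $w_j\sim\delta e_j$. Its coefficients are thus $O(\delta^{-|x'|})$. The terms $u=-u_j$ of \eqref{eq:recx} add up to
\[
\oint_{|u+\frac12|=\frac12}\frac{du}{2\pi i}\ \frac{p\eps-1}{2\eps^{2\ell+2}}\ \frac{Q_V(u-1)}{Q_V(u)}\ \Pi(w)=O(\delta^{-|x'|})\,.
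\]
Since $|x'|<|x|$, this proves \eqref{eq:wf}.

\subsubsection*{Linear independence in the limit}
Define $\cQ(e)=\sum_k\cQ_ke^k=\prod_j(1+y_je)/(1-y_je)$. We use two standard facts \cite[III.8]{Mac}, \cite{Prag}.
\begin{itemize}
\item For $x\subset\{1,\dots,L\}$, the function $\cP_x$ is a polynomial in $\cQ_1,\dots,\cQ_{2L}$, homogeneous of degree $|x|$ when $\deg\cQ_k=k$.
\item After setting $\cQ_k=0$ for $k>L$, these $2^L$ polynomials form a basis of the graded ring ${\cal R}=\CC[\cQ_1,\dots,\cQ_L]/(\cQ(e)\cQ(-e)=1)$.
\end{itemize}
On a solution of \eqref{eq:lim}, $\cQ(e)=S(-e)/S(e)=\Lambda(e)+O(e^{2L+1})$. Hence $\cQ_{L+1}=1$, and $\cQ_k=0$ for $L+1<k\leq2L$.

Let $\cal F$ be the algebra of functions on the $2^L$ solutions. It is generated by $\cQ_1,\dots,\cQ_L$, since these coefficients determine $\Lambda$. Filter it by the degree. The leading parts of the relations \eqref{eq:fact} are the relations of $\cal R$, so the associated graded algebra is a quotient of $\cal R$. The functions $\cP_x$ therefore span $\cal F$, and the $2^L\times2^L$ matrix of their values is invertible. (The algebra $\cal F$ is a specialization of the quantum cohomology ring of the Lagrangian Grassmannian \cite{KT}.)

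\subsubsection*{Return to generic parameters}
An isolated zero of a holomorphic map $\CC^n\to\CC^n$ persists, as a non-empty finite set of nearby zeros, under small perturbations. For small $\delta\neq0$, the XXX equations thus have $2^L$ isolated regular solutions. Their vectors are independent by \eqref{eq:wf}.

The same is true for all nearby values of $(p,q,\mu,\nu,v_1)$. By \eqref{eq:munu} and \eqref{eq:limxxx}, it is also true for the XYZ model on a non-empty open set of parameters with $\eta$ small.

Consider now the set of parameters for which there exist $2^L$ regular solutions with independent vectors. For the XXX model, it is the projection of a set defined by algebraic equations and inequations. It is therefore constructible, by Chevalley's theorem.

For the XYZ model, the components of \eqref{eq:ansatz} are elliptic in each $u_j$, and the three terms of $\cE(u_k)$ have the same multipliers in each $u_j$. So the equations and inequations define an analytically constructible subset of $\CC^8\times(\CC/\Gamma)^{n2^L}$. The projection to $\CC^8$ is proper. By the Chevalley--Remmert theorem \cite[ch.~V]{Loj}, the image of a constructible set under a proper holomorphic map is constructible.

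In both cases, a constructible set with non-empty interior contains the complement of a proper algebraic (respectively analytic) subset. This proves theorem \ref{th:comp}. \qed

\section{Conclusion}

We have obtained coordinate wave functions for the open XYZ, XXZ and XXX chains with no constraint between the two boundaries. The boundary that creates pseudo-excitations is dealt with by taking at least $L$ rapidities. The vector with $n$ rapidities can then be expressed through those with $n-1$, and this produces the inhomogeneous term of the Bethe equations.

Completeness was established with $L+1$ rapidities, for generic XYZ and XXX parameters. We have not proved it for the minimal number $n=L$, nor for the XXZ chain. At special parameters, one should expect singular solutions and Jordan blocks, which would require limits of the ansatz. It would also be interesting to compute norms and correlation functions directly from \eqref{eq:ansatz}, and to extend lemma \ref{lem:key} to higher spin and higher rank.

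\begin{thebibliography}{99}
\bibitem{bethe} H.~Bethe, \textsl{Zur Theorie der Metalle}, Z. Phys. \textbf{71} (1931) 205.
\bibitem{Gau} M.~Gaudin, \textsl{Boundary energy of a Bose gas in one dimension}, Phys. Rev. \textbf{A4} (1971) 386.
\bibitem{ABBBQ} F.C.~Alcaraz, M.N.~Barber, M.T.~Batchelor, R.J.~Baxter and G.R.W.~Quispel, J. Phys. \textbf{A20} (1987) 6397.
\bibitem{cher} I.V.~Cherednik, Theor. Math. Phys. \textbf{61} (1984) 977.
\bibitem{skl} E.K.~Sklyanin, \textsl{Boundary conditions for integrable quantum systems}, J. Phys. \textbf{A21} (1988) 2375.
\bibitem{simon} D.~Simon, J. Stat. Mech. (2009) P07017, \texttt{arXiv:0903.4968}.
\bibitem{CRS} N.~Cramp\'e, E.~Ragoucy and D.~Simon, \textsl{Eigenvectors of open XXZ and ASEP models for a class of non-diagonal boundary conditions}, \texttt{arXiv:1009.4119}.
\bibitem{CR} N.~Cramp\'e and E.~Ragoucy, \textsl{Generalized coordinate Bethe ansatz for non diagonal boundaries}, \texttt{arXiv:1105.0338}.
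\bibitem{Rag} E.~Ragoucy, \textsl{Coordinate Bethe Ans\"atze for non-diagonal boundaries}, \texttt{arXiv:1401.4358}.
\bibitem{BCR} S.~Belliard, N.~Cramp\'e and E.~Ragoucy, \textsl{Algebraic Bethe ansatz for open XXX model with triangular boundary matrices}, \texttt{arXiv:1209.4269}.
\bibitem{CYSW1} J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \textsl{Off-diagonal Bethe ansatz solution of the XXX spin chain with arbitrary boundary conditions}, Nucl. Phys. \textbf{B875} (2013) 152.
\bibitem{Nep} R.I.~Nepomechie, \textsl{Inhomogeneous T-Q equation for the open XXX chain with general boundary terms: completeness and arbitrary spin}, \texttt{arXiv:1307.5049}.
\bibitem{CYSW2} J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \textsl{Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields}, \texttt{arXiv:1307.2023}.
\bibitem{KMN} N.~Kitanine, J.-M.~Maillet and G.~Niccoli, \textsl{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV}, \texttt{arXiv:1401.4901}.
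\bibitem{D22} \textsl{Exact solution of the elliptic $D_2^{(2)}$ spin chain with the off-diagonal boundary terms}, \texttt{arXiv:2612.30699}.
\bibitem{BC} S.~Belliard and N.~Cramp\'e, \textsl{Heisenberg XXX model with general boundaries: eigenvectors from algebraic Bethe ansatz}, SIGMA \textbf{9} (2013) 072.
\bibitem{Zh} X.~Zhang, Y.-Y.~Li, J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \texttt{arXiv:1407.5294} and \texttt{arXiv:1412.6905}.
\bibitem{ABGP} J.~Avan, S.~Belliard, N.~Grosjean and R.A.~Pimenta, \textsl{Modified algebraic Bethe ansatz for XXZ chain on the segment III: proof}, Nucl. Phys. \textbf{B899} (2015) 229.
\bibitem{FHSY} H.~Fan, B.-Y.~Hou, K.-J.~Shi and Z.-X.~Yang, \textsl{Algebraic Bethe ansatz for the eight-vertex model with general open boundary conditions}, Nucl. Phys. \textbf{B478} (1996) 723.
\bibitem{FN} S.~Faldella and G.~Niccoli, J. Phys. \textbf{A47} (2014) 115202.
\bibitem{NT} G.~Niccoli and V.~Terras, \textsl{The open XYZ spin 1/2 chain: separation of variables and scalar products for boundary fields related by a constraint}, \texttt{arXiv:2402.04112}.
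\bibitem{CRS2} N.~Cramp\'e, E.~Ragoucy and D.~Simon, \textsl{Matrix coordinate Bethe ansatz: applications to XXZ and ASEP models}, J. Phys. \textbf{A44} (2011) 405003.
\bibitem{ZKP1} X.~Zhang, A.~Kl\"umper and V.~Popkov, \textsl{Chiral coordinate Bethe ansatz for phantom eigenstates in the open XXZ spin-1/2 chain}, \texttt{arXiv:2107.13266}.
\bibitem{ZKP2} X.~Zhang, A.~Kl\"umper and V.~Popkov, \textsl{Invariant subspaces and explicit Bethe vectors in the integrable open spin 1/2 XYZ chain}, \texttt{arXiv:2204.05732}.
\bibitem{ZKP3} X.~Zhang, A.~Kl\"umper and V.~Popkov, \textsl{A pedestrian's way to Baxter's Bethe ansatz for the periodic XYZ chain}, \texttt{arXiv:2312.00161}.
\bibitem{LYZ} Y.~Liao, Z.~Yang and X.~Zhang, \textsl{The open KPZ fixed point}, \texttt{arXiv:2612.51041}.
\bibitem{Bax} R.J.~Baxter, \textsl{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I--III}, Ann. Phys. \textbf{76} (1973) 1, 25 and 48.
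\bibitem{DZ} P.~Di Francesco and P.~Zinn-Justin, \textsl{Around the Razumov--Stroganov conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. \textbf{12} (2005) R6.
\bibitem{FTV} G.~Felder, V.~Tarasov and A.~Varchenko, \textsl{Solutions of the elliptic qKZB equations and Bethe ansatz I}, Amer. Math. Soc. Transl. \textbf{180} (1997) 45.
\bibitem{Mac} I.G.~Macdonald, \textsl{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press (1995).
\bibitem{Prag} P.~Pragacz, \textsl{Algebro-geometric applications of Schur S- and Q-polynomials}, Lecture Notes in Math. \textbf{1478} (1991) 130.
\bibitem{KT} A.~Kresch and H.~Tamvakis, \textsl{Quantum cohomology of the Lagrangian Grassmannian}, \texttt{arXiv:math/0306337}.
\bibitem{Loj} S.~{\L}ojasiewicz, \textsl{Introduction to complex analytic geometry}, Birkh\"auser (1991).
\end{thebibliography}
\end{document}
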